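\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\reals}{{\mathbb R}}
\newcommand{\flag}{{\mathcal F}}
\newcommand{\bases}{{\mathcal B}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\A}{\mathbf{a}}
\newcommand{\B}{\mathbf{b}}
\newcommand{\C}{\mathbf{c}}
\newcommand{\D}{\mathbf{d}}
\newcommand{\T}{\mathbf{t}}

\begin{document}

\title{Faces of matroid base polytopes via exchange digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
   We give a short proof of Kim's description of the faces of a matroid
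   base polytope by posets. The poset of a face is the poset of strong
   components of a digraph of base exchanges, and the proof needs only
   fundamental circuits and a comparison of weights. We also give short
   proofs of Kim's formula for the $\C\D$-index of a polytope cut by a
   hyperplane and of Kim's criterion for hyperplane splits.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{base polytope} $Q(M)$ of a matroid $M$ on $[n]$ is the convex
hull in $\reals^n$ of the incidence vectors $e_B$ of its bases. Each
nonempty face $\sigma$ of $Q(M)$ is the base polytope of a matroid
$M_\sigma$. For $S\subseteq[n]$, let $H_S$ be the solution set of
$\sum_{i\in S}x_i=\rk(S)$, where $\rk$ is the rank function of $M$.
Our main purpose is to give a simple proof of the following theorem of
Kim~\cite[Theorems 1.1 and 2.9]{Kim}.

\begin{theorem}[Theorem~\ref{thm-faces}]
   Let $\sigma$ be a nonempty face of $Q(M)$. For distinct connected
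   components $C_1,C_2$ of $M_\sigma$, put $C_1<C_2$ if every
   $S\supseteq C_2$ with $\sigma\subseteq H_S$ contains $C_1$. This
   defines a poset $P_\sigma$, and the unions of its order ideals are
   exactly the sets occurring in factor-connected flags for $\sigma$.
\end{theorem}

Kim's proof works by rearranging flags. The shortest earlier route known
to us is through submodular functions; see
Fujishige~\cite[Section 3.3]{Fujishige}. It has three ingredients.
Uncrossing shows that the sets $S$ with $\sigma\subseteq H_S$ form a
distributive lattice. Birkhoff's theorem represents this lattice by a
poset on the blocks of a partition. Edmonds' description of $Q(M)$ by
inequalities~\cite{Edmonds} then links the blocks to the face. Postnikov,
Reiner, and Williams~\cite[Section 3]{PRW} obtain the same posets from the
normal fan. Both approaches apply to more polytopes than ours does.

The proof in Section~\ref{sec-faces} uses none of these ingredients, and
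no dimension count or greedy algorithm. We draw an arrow for each exchange
that can be made in $M$ starting from a base of $M_\sigma$. A weight
vector defining $\sigma$ is monotone along the arrows, so it is constant
on directed cycles. This identifies the elements of $P_\sigma$, and the
order is reachability.

Exchange digraphs are classical. At a vertex they give the posets of
Bixby, Cunningham, and Topkis~\cite{BCT} and of Billera, Jia, and
Reiner~\cite{BJR}, and Cunningham~\cite{Cunningham} superposes the
digraphs of several independent sets. Step~1 of our proof is the standard
property of these digraphs, and the monotonicity is the usual optimality
condition for a base of minimum weight. Our contribution is to observe
that these two facts suffice for the whole theorem.

We also reprove the other two general theorems of~\cite{Kim}.
Ehrenborg and Readdy~\cite{ER} computed the $\C\D$-indices of prisms and
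pyramids, and Ehrenborg, Johnston, Rajagopalan, and Readdy~\cite{EJRR}
treated the truncation of a face. Kim's formula covers an arbitrary
hyperplane cut, and its proof sorts chains of faces into cases. In
Section~\ref{sec-cd} we derive it from one identity among single faces.

Section~\ref{sec-splits} treats the criterion for hyperplane splits, where
one augmentation replaces Kim's two exchange arguments and induction.

\begin{theorem}[Theorem~\ref{thm-splits}]
   Let $M$ have rank $r$, let $S\subseteq[n]$, and let $k$ be an integer.
   The hyperplane $\sum_{i\in S}x_i=k$ splits $Q(M)$ into two matroid base
   polytopes if and only if
   \begin{enumerate}[(i)]
      \item $\rk(S)>k$ and $\rk(S^c)>r-k$, and
      \item the matroid $(M/I)|_{S^c}$ is the same for all independent
      $k$-subsets $I$ of $S$ for which it has rank $r-k$.
   \end{enumerate}
\end{theorem}

No result of~\cite{Kim} is used in the proofs. Our matroid terminology
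follows~\cite{Oxley}, and we write $B-i+j$ for
$(B\setminus\{i\})\cup\{j\}$.

\section{Faces of matroid base polytopes}
\label{sec-faces}

In this section we construct $P_\sigma$ from a digraph and determine its
order ideals. We first recall a theorem of Gelfand, Goresky, MacPherson,
and Serganova~\cite[Theorem 4.1]{GGMS}.

\begin{theorem}
\label{thm-ggms}
   A nonempty family $\bases$ of subsets of $[n]$ of equal size is the
   family of bases of a matroid if and only if each edge of
   $\operatorname{conv}\{e_B:B\in\bases\}$ has a direction of the form
   $e_i-e_j$.
\end{theorem}

Hence the bases $B$ of $M$ with $e_B$ in a nonempty face $\sigma$ are the
bases of a matroid $M_\sigma$. This is the only use of
Theorem~\ref{thm-ggms} in this section.

Distinct elements $i,j$ lie in the same \emph{connected component} of a
matroid if it has a base $B$ with $i\in B$ and $j\notin B$ such that
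$B-i+j$ is also a base. The components partition the ground set.

A \emph{flag} is a chain
$\flag=\{\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m=[n]\}$,
and its \emph{layers} are the sets $S_p\setminus S_{p-1}$. Following Ardila
and Klivans~\cite{AK}, put
\[
   M_\flag=\bigoplus_{p=1}^m (M|_{S_p})/S_{p-1}.
\]
If $I$ is a base of $M|_{S_{p-1}}$, then the bases of the $p$th summand are
the subsets $J$ of the $p$th layer for which $I\cup J$ is a base of
$M|_{S_p}$. So by induction on $p$,
\begin{equation}
\label{eq-flag}
   \bases(M_\flag)=\{B\in\bases(M): |B\cap S_p|=\rk(S_p)
   \text{ for all }p\},
\end{equation}
where $\bases(\cdot)$ denotes the family of bases. The flag is
\emph{factor-connected} if all the summands are connected, that is, if its
layers are the connected components of $M_\flag$. It is a flag \emph{for
$\sigma$} if $M_\flag=M_\sigma$. Let $L_\sigma$ be the family of sets
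occurring in factor-connected flags for $\sigma$, ordered by inclusion.

\begin{theorem}
\label{thm-faces}
   Let $M$ be any matroid on $[n]$ and $\sigma$ a nonempty face of $Q(M)$.
   For distinct connected components $C_1,C_2$ of $M_\sigma$, put
   $C_1<C_2$ if every $S\supseteq C_2$ with $\sigma\subseteq H_S$ contains
   $C_1$. This defines a poset $P_\sigma$, and the following are
   equivalent for $S\subseteq[n]$:
   \begin{enumerate}[(a)]
      \item $S\in L_\sigma$;
      \item $\sigma\subseteq H_S$;
      \item $S$ is the union of an order ideal of $P_\sigma$.
   \end{enumerate}
   Thus $L_\sigma$ is the lattice of order ideals of $P_\sigma$.
\end{theorem}

The proof uses the \emph{exchange digraph} $D_\sigma$ on $[n]$. A base $B$
of $M_\sigma$ \emph{supplies} the arrow $j\to i$ if $i\in B$, $j\notin B$,
and $B-i+j$ is a base of $M$. The arrows of $D_\sigma$ are those supplied
by the bases of $M_\sigma$. Its \emph{strong components} are the classes of
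mutually reachable elements.

\begin{example}
   Take the matroid of~\cite[Example 2.10]{Kim}, with bases
   $13$, $14$, $23$, $24$, $34$, and the edge $\sigma=[e_{14},e_{24}]$.
   The base $14$ supplies $2\to1$, $3\to1$, $3\to4$, and the base $24$
   supplies $1\to2$, $3\to2$, $3\to4$. The strong components are $12$,
   $3$, $4$, and reachability gives the relations $12<3$ and $4<3$ of
   $P_\sigma$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-faces}]
   Choose $\omega\in\reals^n$ such that $\sigma$ is the face on which
   $\omega\cdot x$ is smallest. The bases of $M_\sigma$ are then the bases
   $B$ of $M$ of minimum weight $\omega(B)=\sum_{i\in B}\omega_i$.

   \smallskip
   \emph{Step 1: $\sigma\subseteq H_S$ if and only if no arrow leaves $S$.}
   Let $B$ be a base of $M_\sigma$. We have $|B\cap S|=\rk(S)$ exactly when
   $B\cap S$ spans every $j\in S\setminus B$ in $M$, that is, when for each
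   such $j$ the unique circuit of $M$ in $B\cup\{j\}$ lies in $S$. This
   circuit consists of $j$ and the elements $i\in B$ for which $B-i+j$ is a
   base of $M$. So $e_B\in H_S$ if and only if no arrow supplied by $B$
   leaves $S$. Now let $B$ vary.

   \smallskip
   \emph{Step 2: the strong components of $D_\sigma$ are the connected
   components of $M_\sigma$, and $\omega$ is constant on each.}
   If $B$ supplies $j\to i$, then
   \[
      \omega_j-\omega_i=\omega(B-i+j)-\omega(B)\ge0,
   \]
   with equality only if $B-i+j$ is a base of $M_\sigma$. Equality must
   hold for every arrow of a closed directed walk. So $\omega$ is constant
   along such a walk, and the walk stays in one connected component of
   $M_\sigma$. Conversely, if $B$ and $B-i+j$ are distinct bases of
   $M_\sigma$, they supply $j\to i$ and $i\to j$. This proves Step~2.

   By Step~1, the elements reachable from $C_2$ form the smallest set
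   $S\supseteq C_2$ with $\sigma\subseteq H_S$. So $C_1<C_2$ means that
   $C_1$ is reachable from $C_2$. Reachability is a partial order on strong
   components, and the unions of its order ideals are the sets that no
   arrow leaves. Hence $P_\sigma$ is a poset, and (b) is equivalent to (c).

   \smallskip
   \emph{Step 3: flags.}
   By~\eqref{eq-flag}, (a) implies (b). Assume (c). Choose a linear
   extension $C_1,\dots,C_m$ of $P_\sigma$ that begins with the components
   contained in $S$. The sets $S_p=C_1\cup\dots\cup C_p$ form a flag
   $\flag$ containing $S$. Each $S_p$ satisfies (c), hence (b), so
   $\bases(M_\sigma)\subseteq\bases(M_\flag)$ by~\eqref{eq-flag}.
   All bases of $M_\flag$ have the same number of elements in $C_p$, and
   $\omega$ is constant on $C_p$. They therefore all have the same weight,
   which by the inclusion is the minimum. Thus $M_\flag=M_\sigma$. The
   layers of $\flag$ are the components of this matroid, so $\flag$ is
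   factor-connected and (a) holds.
\end{proof}

Kim's other results on faces~\cite[Propositions 2.6 and 2.11]{Kim} now
follow quickly. Let $C=S_p\setminus S_{p-1}$ and $C'=S_{p+1}\setminus S_p$
be consecutive layers of a factor-connected flag $\flag$. If
$(M|_{S_{p+1}})/S_{p-1}$ is the direct sum of its restrictions to $C$ and
$C'$, the flag obtained by interchanging these layers is \emph{adjacent} to
$\flag$. \emph{Equivalence} of flags is the equivalence relation generated
by adjacency.

\begin{corollary}
   Let $\sigma$ be a nonempty face of $Q(M)$.
   \begin{enumerate}[(i)]
      \item The factor-connected flags for $\sigma$ correspond to the
      linear extensions of $P_\sigma$, and they form one equivalence class.
      \item If $\sigma$ is a vertex $e_B$, then $i<j$ in $P_\sigma$ if and
      only if $i\in B$, $j\notin B$, and $B-i+j$ is a base of $M$.
   \end{enumerate}
\end{corollary}

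\begin{proof}
   (i) The layers of such a flag form a linear extension because (a)
   implies (c), and Step~3 gives the converse. Put $S'_p=S_{p-1}\cup C'$.
   The direct sum condition says that
   \[
      \rk(S_p)+\rk(S'_p)=\rk(S_{p-1})+\rk(S_{p+1}).
   \]
   For $B\in\bases(M_\sigma)$, the function $X\mapsto|B\cap X|$ satisfies
   the same identity and agrees with $\rk$ on $S_{p-1},S_p,S_{p+1}$. So the
   condition holds exactly when $\sigma\subseteq H_{S'_p}$, that is, when
   $C$ and $C'$ are incomparable. Any two linear extensions of a finite
   poset are joined by interchanges of consecutive incomparable elements.

   (ii) Every arrow goes from $[n]\setminus B$ to $B$, so there are no
   directed paths of length two.
\end{proof}

\section{The $\C\D$-index of a cut polytope}
\label{sec-cd}

In this section we prove Kim's formula~\cite[Theorem 3.2]{Kim}, which holds
for all convex polytopes.

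Let $\A,\B$ be noncommuting variables, and put $\T=\A-\B$, $\C=\A+\B$, and
$\D=\A\B+\B\A$. For faces $F\subsetneq R$ of a polytope, the
$\A\B$-\emph{index} of the interval $[F,R]$ is
\begin{equation}
\label{eq-ab}
   \Psi(R/F)=\sum_{F=F_0\subsetneq\dots\subsetneq F_l=R}
   \T^{g_1}\,\B\,\T^{g_2}\,\B\cdots\B\,\T^{g_l},
   \qquad g_i=\dim F_i-\dim F_{i-1}-1,
\end{equation}
where the sum is over chains of faces and $\dim\emptyset=-1$. Write
$\Psi(R)=\Psi(R/\emptyset)$. Bayer and Klapper~\cite{BK} showed that these
are polynomials in $\C$ and $\D$, called $\C\D$-\emph{indices}; we will not
need this fact. Grouping chains by their last proper face gives the
familiar recursion
\begin{equation}
\label{eq-last}
   \Psi(R)=\T^{\dim R}
   +\sum_{\emptyset\ne F\subsetneq R}\Psi(F)\,\B\,\T^{\dim R-\dim F-1}.
\end{equation}
Faustini and Vargas~\cite[Section 2.3]{FV} use this recursion and the
identity $\C\B+\B\T=\D$ in their computations with Kim's formula. We use
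the same two tools to prove the formula.

Let $H$ be a hyperplane with closed halfspaces $H^+$ and $H^-$. Call a
polytope $\sigma$ \emph{cut} if it has points strictly on both sides of
$H$, and write $\sigma^\pm=\sigma\cap H^\pm$ and
$\hat\sigma=\sigma\cap H$. We need the usual list of faces of the pieces.

\begin{lemma}
\label{lem-faces}
   Let $Q$ be a cut polytope. The nonempty faces of $Q^+$, $Q^-$, and
   $\widehat Q$ are, without repetition, the nonempty faces of $Q$ that
   they contain, together with the following, for each cut face $\sigma$
   of $Q$:
   \[
      \sigma^+,\hat\sigma\ \text{ in }Q^+;\qquad
      \sigma^-,\hat\sigma\ \text{ in }Q^-;\qquad
      \hat\sigma\ \text{ in }\widehat Q.
   \]
   For such $\sigma$ we have $\dim\sigma^\pm=\dim\sigma=\dim\hat\sigma+1$
   and $[\sigma,Q]\cong[\hat\sigma,\widehat Q]$.
\end{lemma}

\begin{proof}
   The faces of an intersection of two polyhedra are the intersections of
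   their faces. An uncut face of $Q$ meets each of $H,H^+,H^-$ in a face of
   $Q$. If $\sigma$ is cut, then $H$ meets its relative interior. This
   gives the dimensions, and shows that $\sigma$ is the smallest face of
   $Q$ containing any one of $\hat\sigma,\sigma^+,\sigma^-$. Hence there
   are no repetitions. Since every face above $\sigma$ is cut, it also
   follows that $\tau\mapsto\hat\tau$ is an isomorphism of the two
   intervals.
\end{proof}

\begin{theorem}
\label{thm-cd}
   If the polytope $Q$ is cut by $H$, then
   \[
      \Psi(Q)=\Psi(Q^+)+\Psi(Q^-)-\Psi(\widehat Q)\,\C
      -\sum_\sigma\Psi(\hat\sigma)\,\D\,\Psi(\widehat Q/\hat\sigma),
   \]
   where $\sigma$ runs over the cut proper faces of $Q$.
\end{theorem}

\begin{proof}
   Let $m=\dim Q$, and let $\partial R$ denote the formal sum of the
   nonempty proper faces of a polytope $R$. By Lemma~\ref{lem-faces},
   \[
      \partial Q^++\partial Q^--\partial Q-\partial\widehat Q
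      =2\widehat Q+\sum_\sigma(\sigma^++\sigma^--\sigma+\hat\sigma),
   \]
   since all uncut faces of $Q$ cancel. Apply the linear map
   $F\mapsto\Psi(F)\,\B\,\T^{m-\dim F-1}$. By~\eqref{eq-last}, the left side
   becomes $\Psi(Q^+)+\Psi(Q^-)-\Psi(Q)-\Psi(\widehat Q)\,\T$. For a cut
   polytope $R$ put
   \[
      E(R)=\Psi(R^+)+\Psi(R^-)-\Psi(R)-\Psi(\widehat R)\,\C.
   \]
   Since $\T+2\B=\C$ and $\C\B+\B\T=\D$, the resulting equation is
   \[
      E(Q)=\sum_\sigma\bigl(\Psi(\hat\sigma)\,\D+E(\sigma)\,\B\bigr)\,
      \T^{\dim Q-\dim\sigma-1}.
   \]
   This also holds with any cut face in place of $Q$. Substituting it into
   itself repeatedly gives one term
   $\Psi(\hat\sigma)\,\D\,\T^{g_1}\,\B\cdots\B\,\T^{g_l}$ for each chain
   $\sigma=F_0\subsetneq\dots\subsetneq F_l=Q$ of cut faces with $l\ge1$.
   Every face containing $\sigma$ is cut, so~\eqref{eq-ab} yields
   $E(Q)=\sum_\sigma\Psi(\hat\sigma)\,\D\,\Psi(Q/\sigma)$. Finally,
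   $\Psi(Q/\sigma)=\Psi(\widehat Q/\hat\sigma)$ by Lemma~\ref{lem-faces}.
\end{proof}

\section{Hyperplane splits}
\label{sec-splits}

In this section we prove Kim's criterion~\cite[Theorem 4.1]{Kim}.

Put $Q=Q(M)$. A hyperplane $H$ \emph{gives a hyperplane split} of $Q$ if
$Q^+$ and $Q^-$ are matroid base polytopes and $\widehat Q$ is a proper
face of each. Like Kim, we first reduce the question to the cross-section
$\widehat Q$. This reduction is also due to Kashiwabara;
see~\cite[Section 3.2]{Kashiwabara} and the earlier work cited there. The
last step below is the standard fact that a set meeting all bases in the
same number of elements is a separator.

\begin{theorem}
\label{thm-splits}
   Let $M$ be a matroid of rank $r$ on $[n]$, let $S\subseteq[n]$, and let
   $k$ be an integer. The hyperplane $H$ with equation
   $\sum_{i\in S}x_i=k$ gives a hyperplane split of $Q(M)$ if and only if
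   \begin{enumerate}[(i)]
      \item $\rk(S)>k$ and $\rk(S^c)>r-k$, and
      \item the matroid $(M/I)|_{S^c}$ is the same for all independent
      $k$-subsets $I$ of $S$ for which it has rank $r-k$.
   \end{enumerate}
\end{theorem}

\begin{proof}
   On $Q$, the function $\sum_{i\in S}x_i$ ranges from $r-\rk(S^c)$ to
   $\rk(S)$. So (i) says that $Q$ is cut, or equivalently that $\widehat Q$
   differs from both $Q^+$ and $Q^-$. Assume this from now on.

   By Theorem~\ref{thm-ggms}, the values of this function at the ends of an
   edge of $Q$ are integers differing by at most one, so no edge is cut.
   By Lemma~\ref{lem-faces}, every vertex of $Q^\pm$ is a vertex of $Q$,
   and the edges of $Q^\pm$ are the edges of $\widehat Q$ together with
   some edges of $Q$. Theorem~\ref{thm-ggms} now shows that $H$ gives a
   split if and only if the nonempty family
   \[
      \bases_k=\{B\in\bases(M):|B\cap S|=k\},
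   \]
   which indexes the vertices of $\widehat Q$, is the family of bases of a
   matroid.

   Below, $I,I'$ denote subsets of $S$ and $J,J'$ subsets of $S^c$. The
   sets $I$ in (ii) are the sets $B\cap S$ with $B\in\bases_k$. For such
   $I$, the bases of $(M/I)|_{S^c}$ are the sets $J$ with
   $I\cup J\in\bases_k$. Thus (ii) is equivalent to
   \begin{equation}
   \label{eq-product}
      I\cup J'\in\bases_k\ \text{ and }\ I'\cup J\in\bases_k
      \quad\Longrightarrow\quad I\cup J\in\bases_k.
   \end{equation}
   If~\eqref{eq-product} holds and $I\cup J$ is any member of $\bases_k$,
   then $\bases_k$ is the family of bases of
   $(M/J)|_S\oplus(M/I)|_{S^c}$.

   Conversely, let $\bases_k=\bases(N)$, and let $I\cup J'$ and $I'\cup J$
   be bases of $N$. Extend $I$ to a base of $N$ using elements of
   $I'\cup J$. No element of $S$ can be added, since $|I|=k$. All $r-k$
   elements of $J$ are therefore needed, and the base obtained is
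   $I\cup J$. This proves~\eqref{eq-product}.
\end{proof}

\end{document}
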